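# The Least Memory of a Hidden Markov Process: Optimal Trade-Offs Among State Entropy, Crypticity, and Oracular Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** The state entropy of any presentation of a stationary process is the sum of its excess entropy, crypticity, oracular information, and gauge information. We ask how small this sum and its parts can be made. For every process given by an irreducible finite hidden Markov model with algebraic entries, we prove that the least state entropy over all presentations, finite or countable, is computable to any precision. So is the optimal trade-off among state entropy, crypticity, and oracular information. If the process has a finite ε-machine, finite presentations come arbitrarily close to every optimum. In general they do not. We construct finite hidden Markov processes that have a countable presentation of arbitrarily small state entropy, while all of their finite presentations have arbitrarily large state entropy.

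**A machine that generates a random signal can often use less memory than a machine that predicts it, because it may settle part of its future in advance. Finding the smallest possible memory is difficult: the machine's size is unrestricted, and its output statistics must be exactly right. We show that this optimum can nevertheless be calculated. We also show that a signal made by a finite machine may be cheap to generate only on an infinite one.**

## I. INTRODUCTION

How much information must a device store to generate a given process exactly? If it stores less than an optimal predictor does, what does it pay in return?

Crutchfield, Ellison, James, and Mahoney [1] supplied the accounting for these questions. They showed that the state $R$ of any presentation satisfies

$$H[R]=\mathbf E+\chi+\zeta+\varphi, \tag{1}$$

where $\mathbf E$ is the excess entropy, $\chi$ the crypticity, $\zeta$ the oracular information, and $\varphi$ the gauge information. They then classified presentations by which terms can be nonzero. Among unifilar presentations the ε-machine has the least state entropy, the statistical complexity $C_\mu$ [2]. A nonunifilar presentation can do better, at the price of $\zeta>0$.

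Equation (1) evaluates one presentation at a time. For the least state entropy $C_g$ over all presentations, it gives only $\mathbf E\le C_g\le C_\mu$, and it does not say how much oracular information buys a given saving. Here we determine these optima.

### A. Precis

After fixing notation, we build a sequence of finite-dimensional lower bounds that converges to the optimum (Theorem 1). The harder task is to match it from above, since truncating or rounding a presentation changes the process it generates.

We do this by showing that any presentation can be modified, at small cost, to consist of independent blocks. It can then be truncated, and the missing probability restored exactly by rarely visited states. Three results follow.

- The optimum is computable for every irreducible finite hidden Markov model with algebraic entries. This holds for $C_g$ and for monotone trade-offs among $H[R]$, $\chi$, and $\zeta$ (Theorem 2).
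- When the ε-machine is finite, finite presentations approach the optimum (Theorem 3).
- Otherwise they can miss it by arbitrarily many bits (Theorem 4).

### B. Minimal Presentations: Related Work

Löhr and Ay [3] exhibited a generator with less entropy than the ε-machine, by concentrating nearly independent behavior in one state. Löhr [4] studied $C_g$ as the *generative complexity* and proved that it is lower semicontinuous and concave. The compactness argument of Sec. III follows his approach.

Ruebeck, James, Mahoney, and Crutchfield [5] found the minimal generators of binary Markov chains, using the common entropy of Kumar, Li, and El Gamal [6]. For a first-order chain, any variable that separates two consecutive symbols defines a presentation, so the problem is finite dimensional. This reduction is unavailable for hidden Markov processes, where the separating variables at successive times must themselves form a Markov chain. We know of no earlier algorithm for $C_g$ for general finite ε-machines, let alone for nonunifilar models.

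Several of our tools are borrowed. The block structure in Appendix A is a form of the transition classes of Refs. [7, 8], and nearly rank-one matrix products are familiar from filtering [9]. Our renewals use Nummelin's splitting [10]. Invariant polytopes are standard in positive realization theory [11], as is Pringsheim's theorem in the theory of nonnegative rational series [12]. The algorithm calls a procedure of Colcombet and Daviaud [13], stated in Appendix B.

## II. PROCESS PRESENTATIONS

### A. Presentation Quantifiers

A process $\mathcal P$ is a stationary sequence $(X_t)_{t\in\mathbb Z}$ over a finite alphabet $\mathcal A$. Its past is $\overleftarrow X=\dots X_{-2}X_{-1}$ and its future is $\overrightarrow X=X_0X_1\dots$. We write $X_{s:t}=X_s\cdots X_{t-1}$. Logarithms are base 2.

**Definition 1.** A *presentation* of $\mathcal P$ consists of a finite or countable state set, nonnegative matrices $U^x$ ($x\in\mathcal A$) with stochastic sum, and a stationary distribution $\rho$, such that $\Pr(w)=\rho U^w\mathbf 1$ for all words $w$. Here $U^{x_1\cdots x_L}=U^{x_1}\cdots U^{x_L}$.

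The symbol $X_t$ is emitted on the transition $R_t\to R_{t+1}$, and $R=R_0$. For a distribution $\nu$ on states, $P_\nu$ is the law of the future started from $\nu$. We write $\nu\equiv\nu'$ when $P_\nu=P_{\nu'}$.

A presentation is *irreducible* if $\sum_xU^x$ is, and *unifilar* if each row of each $U^x$ has at most one nonzero entry. A *finite ε-machine* is a finite, irreducible, unifilar presentation whose states have distinct future laws.

The quantities in Eq. (1) are

$$\mathbf E=I[\overleftarrow X;\overrightarrow X],\quad \chi=I[R;\overleftarrow X|\overrightarrow X],\quad \zeta=I[R;\overrightarrow X|\overleftarrow X],\quad \varphi=H[R|\overleftarrow X,\overrightarrow X].$$

Past and future are independent given $R$. Hence the *profile*

$$\mathbf v(R)=\big(H[R],\,I[R;\overleftarrow X],\,I[R;\overrightarrow X]\big)$$

equals $(H[R],\mathbf E+\chi,\mathbf E+\zeta)$. We compare profiles coordinatewise.

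Throughout, $\mathcal P$ is given by an irreducible presentation with $n$ states $Q_t$, matrices $T^x$, and stationary distribution $\pi$. In particular $\mathcal P$ is ergodic. We call $T$ *algebraic* if its entries are real algebraic numbers.

### B. Costs

**Definition 2.** A *cost* is a computable, hence continuous, function $\Phi:[0,\infty)^3\to\mathbb R$ that is nondecreasing in each argument and satisfies $\Phi(a,b,c)\ge a$. Its *optimum* is

$$\Phi^*=\inf\Phi(H[R],\chi,\zeta),$$

taken over all presentations of $\mathcal P$ with $H[R]<\infty$.

The choice $\Phi=a$ gives $\Phi^*=C_g$. For rational budgets $(a_0,b_0,c_0)$, take

$$\Phi=\max\{a,\ a_0+b-b_0,\ a_0+c-c_0\}.$$

Then $\Phi^*-a_0$ is the least $t$ for which one can achieve $H[R]\le a_0+t$, $\chi\le b_0+t$, and $\zeta\le c_0+t$ together. So these optima determine the whole region of achievable budgets.

Put $\Psi(a,b,c)=\Phi(a,(b-\mathbf E)_+,(c-\mathbf E)_+)$. A presentation then has cost $\Psi(\mathbf v(R))$.

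### C. Block Automata

Let $\mathcal B=\mathcal A\times\{0,1\}$, and call the second coordinate a *mark*. A *block law* is a distribution $p$ on nonempty words over $\mathcal B$ whose length has an exponentially decaying tail. Let $\ell$ be its mean length. We say $p$ *generates* $\mathcal P$ if the stationary concatenation of independent $p$-blocks is $\mathcal P$ once marks are erased.

Time $0$ splits the block containing $X_0$ into a prefix $Y$ and a nonempty suffix $Z$, with $\Pr(Y=y,Z=z)=p(yz)/\ell$. Both have finite entropy.

An *automaton* is a triple $(\alpha,V,\beta)$ of a nonnegative row vector, nonnegative matrices $V^b$ ($b\in\mathcal B$), and a nonnegative column vector, on a finite or countable state set. It *computes* the function $w\mapsto\alpha V^w\beta$. It is *deterministic* if $\alpha$ is a point mass and each row of each $V^b$ has at most one nonzero entry.

A disjoint union of automata computes the sum of their functions. Every nonnegative function $f$ is computed by its *tree*: the states are the words $y$, the start is the empty word, each transition $y\to yb$ has weight one, and $\beta_y=f(y)$.

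**Lemma 1.** An automaton that computes a block law generating $\mathcal P$ yields a presentation of $\mathcal P$, on a subset of its states, with

$$\Pr(Y=y,R=r,Z=z)=(\alpha V^y)_r\,(V^z\beta)_r/\ell. \tag{2}$$

Its profile is at most the *block profile* $(H[R],I[R;Y],I[R;Z])$. Moreover, $\mathbf E\le I[Y;Z]$.

*Proof.* Give each block a path through the automaton, chosen with probability proportional to its weight. Let $R_t$ be the state of that path just before $X_t$ is emitted. This gives Eq. (2). With $B_r=\sum_{z\neq\emptyset}(V^z\beta)_r$, the states form a Markov chain that moves from $r$ to $r'$ on $b$ with probability

$$\big[V^b_{rr'}+(V^b\beta)_r\,\alpha_{r'}\big]B_{r'}/B_r .$$

Earlier blocks, later blocks, and $(Y,R,Z)$ are mutually independent. The inequalities follow by data processing. ∎

## III. A CONVERGENT HIERARCHY OF LOWER BOUNDS

Fix an integer $G\ge\Phi(\log n,\log n,\log n)$. For $K\ge1$, let $\Lambda_K$ be the set of laws of $(R_t,X_t)_{|t|\le K}$, with $R_t\in\{1,\dots,2^K+1\}$, that satisfy the following conditions:

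1. The law is shift invariant within the window, and its $X$-marginal agrees with $\mathcal P$.
2. $\Pr(R_0>2^j)\le G/j$ for $1\le j\le K$.
3. For each $r\le2^K$, the variables with $t<0$ are independent of those with $t\ge0$, given $R_0=r$.

These are finitely many polynomial constraints, and $\Lambda_K$ is compact. Define

$$\Phi_K=\min_{\Lambda_K}\Psi\big(H[R_0],\,I[R_0;X_{-K:0}],\,I[R_0;X_{0:K}]\big).$$

**Theorem 1.** We have $\Phi_K\le\Phi^*$ for all $K$, and $\Phi_K\to\Phi^*$. Some finite or countable presentation attains $\Phi^*$.

*Proof.* The given presentation has cost at most $G$. Take any presentation of cost at most $G$, and number its states by decreasing probability. Then $\rho_r\le1/r$, so $\Pr(R>2^j)\le H[R]/j\le G/j$. Merging all states beyond $2^K$ gives an element of $\Lambda_K$ and does not increase the three arguments of $\Psi$. Hence $\Phi_K\le\Phi^*$.

Now choose a minimizer for each $K$. Pass to a subsequence along which $\Phi_K$ tends to its lower limit and all cylinder probabilities converge. Condition 2 prevents mass from escaping. The limit is therefore a stationary process on $\mathbb N\times\mathcal A$ with $X$-marginal $\mathcal P$. By condition 3, every state separates its past from its future, so the limit is a presentation.

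Fix $j$ and $L$, and put $R'=\min(R,j)$. Data processing and convergence of finite marginals give

$$\Psi\big(H[R'],I[R';X_{-L:0}],I[R';X_{0:L}]\big)\le\liminf_K\Phi_K .$$

Let $j,L\to\infty$. Since $\Psi(a,b,c)\ge a$, the limit presentation has finite entropy. By continuity its cost is at most $\liminf_K\Phi_K$, which is at most $\Phi^*$. ∎

## IV. RENEWAL APPROXIMATIONS

### A. Cutting a Process

We need an event at which any presentation can recognize that it is almost safe to forget the past. Appendix A proves the following.

**Lemma 2.** For each $\epsilon\in(0,1)$ there are a nonempty word $u$ and a nonempty set $\mathcal I$ of states, each able to emit $u$, with the following properties. Put $D=\{X_{-|u|:0}=u\}$ and $C=D\cap\{Q_{-|u|}\in\mathcal I\}$.

(a) On $D$, the indicator of $C$ is almost surely a function of the past. It is also almost surely a function of the future.

(b) Let $\mu$ be the law of $Q_0$ given $C$. For $i\in\mathcal I$, let $m_i$ be its law given $C$ and $Q_{-|u|}=i$. Then
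$$m_i\equiv(1-\epsilon)\mu+\epsilon\kappa_i$$
for a probability vector $\kappa_i\le2\mu$.

If $T$ is algebraic and $\epsilon$ is rational, these vectors are algebraic. If $T$ is an ε-machine, $\mu$ is a point mass.

By (a), $C$ is an event of the observed process. Consider any other presentation. Given $D$ and $R_0=r$, the two functions in (a) are independent and equal, hence constant. So there is a set $\mathcal G$ of its states with

$$C=D\cap\{R_0\in\mathcal G\}\quad\text{almost surely.} \tag{3}$$

### B. Inserting Renewals

**Lemma 3.** Let $R$ be a presentation of $\mathcal P$ with $H[R]<\infty$, and let $\eta>0$. There is a block law $p$ generating $\mathcal P$ such that:

(i) A finite automaton computes $p$. Its weights are algebraic if $T$ is algebraic, and it is deterministic if $T$ is an ε-machine.

(ii) Some automaton for $p$ has block profile at most $\mathbf v(R)+(\eta,\eta,\eta)$.

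(iii) $I[Y;Z]\le\mathbf E+\eta$.

*Proof.* Fix a rational $\epsilon\le1/10$ and apply Lemma 2. Let $\delta\in(0,1)$ be rational.

*The clock.* Independently of the process, divide time into independent cells. With probability $1-\delta$ a cell is one step, marked $0$. With probability $\delta$ it is a *test* of $|u|$ steps, marked $1$. Take this clock stationary.

A *cut* occurs at time $t$ if a test ends at $t$ and the event $C$, shifted to $t$, holds. By irreducibility, the time to the next cut has an exponential tail from every state of $T$. Let $p_0$ be the law of the marked word from one cut to the next, and $\ell_0$ its mean length.

Let $W$ be the part of the current test emitted before time $0$. It is empty at cell boundaries. It takes finitely many values and is nonempty with probability at most $|u|\delta$. Thus $H[W]\to0$ as $\delta\to0$.

*Generating $p_0$ with $R$.* At a cut, the state of $R$ has law $\Pr(R_0\in\cdot\,|C)$. Start from this law, run $R$ with the clock, and stop at the first cut, which Eq. (3) lets us recognize. This is an automaton $M_0$ for $p_0$. Its states are the pairs (state of $R$, value of $W$), together with one terminal state.

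By the Markov property, the law (2) for $M_0$ is the law of $(Y,(R_0,W),Z)$ in the stationary system of $R$ and the clock. There $Y$ and $Z$ extend to the neighboring cuts.

By Lemma 2(a), $Y$ is a function of the past and the earlier marks. Likewise, $Z$ is a function of the future, the later marks, and $W$. The marks are independent of the states and symbols, and their two halves are independent given $|W|$. Data processing therefore gives

$$\begin{aligned}
H[R_0,W]&\le H[R]+H[W], & I[R_0,W;Y]&\le I[R;\overleftarrow X]+H[W],\\
I[Y;Z]&\le\mathbf E+2H[W], & I[R_0,W;Z]&\le I[R;\overrightarrow X]+2H[W].
\end{aligned}\tag{4}$$

The same construction with $T$ in place of $R$ gives a finite automaton for $p_0$. If $T$ is an ε-machine, this automaton is deterministic and $T$ is in the same state at every cut. The blocks are then independent, and $p=p_0$ proves the lemma for small $\delta$.

*Restoring exactness.* In general, run $T$ with the clock from $\mu$. At a cut whose test began in state $i$, the state has law $m_i$. Discard that state and toss an independent coin. With probability $1-\epsilon$ restart from $\mu$, and call this a *renewal*. Otherwise restart from $\kappa_i$.

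By Lemma 2(b), making this change at one further cut does not alter the unmarked output law. A finite word involves finitely many cuts, so the output law is still $P_\mu$.

Let $p$ be the law of the marked word between renewals. These blocks are independent. Since $P_\mu$ is absolutely continuous with respect to the ergodic law $P_\pi$, their concatenation has the word frequencies of $\mathcal P$. Hence $p$ generates $\mathcal P$.

Conditioning on the first coin gives

$$p=(1-\epsilon)p_0+\epsilon p_1,$$

where $p_1$ is the block law given that the first cut is not a renewal. A finite automaton $M_1$ computes $p_1$. It runs $T$ and remembers whether a cut has occurred. During a test it also remembers the test's initial state and its symbols. This proves (i).

*The cost of $M_1$.* At cell boundaries $M_1$ is in one of $2n$ states. By Wald's identity, it spends at most a fraction $|u|\delta$ of its time elsewhere. Its number of states does not depend on $\delta$. So its state entropy is at most $\log(2n)+o(1)$ as $\delta\to0$.

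Since $\kappa_i\le2\mu$, the mean time to a cut from $\kappa_i$ is at most $2\ell_0$. The mean length $\ell_1$ of $p_1$ thus satisfies

$$\ell_0\le\ell_1\le\ell_0+2\ell_0/(1-\epsilon)\le5\ell_0 .$$

Take the union of $M_0$ and $M_1$, with initial vectors weighted by $1-\epsilon$ and $\epsilon$. Let $S$ indicate that the current block comes from $M_1$. Then $\Pr(S=1)\le5\epsilon$.

Each of the four quantities in (ii) and (iii) is at most $H[S]$ plus its conditional value given $S$. Given $S=0$, Eq. (4) applies. Given $S=1$, each is at most the state entropy of $M_1$. Each therefore exceeds its target by at most

$$h(5\epsilon)+5\epsilon\log(2n)+o(1),$$

where $h$ is the binary entropy. Choose $\epsilon$ small, and then $\delta$. ∎

### C. Truncation

If a finite automaton computes $q\le p$, its *completion* is its union with the tree of $p-q$. The completion computes $p$ exactly.

**Lemma 4.** Let $M$ be an automaton for a block law $p$, with finite state entropy, and let $\eta>0$. There are $\theta<1$ and a finite automaton with rational weights, computing $q$, such that

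$$q(w)\le\theta^{|w|}p(w)\quad\text{for all }w, \tag{5}$$

and whose completion has block profile at most that of $M$ plus $(\eta,\eta,\eta)$.

*Proof.* For $j\ge3$, keep the first $j$ states of $M$. Replace each weight $x$ by a rational number in $[(1-2/j)x,(1-1/j)x]$. The resulting function $q_j$ satisfies Eq. (5) with $\theta=1-1/j$.

As $j\to\infty$, the law (2) of the completion converges pointwise to that of $M$. Each retained state has probability at most its probability in $M$. The tree state $y$ has probability at most $\Pr(Y=y)$, and this probability tends to zero. Both dominating distributions have finite entropy, and $-t\log t$ increases near $0$. By dominated convergence, the state entropies converge to that of $M$.

Finally, $H[R|Y]$ and $H[R|Z]$ are sums of nonnegative terms, so they are lower semicontinuous by Fatou's lemma. Hence the upper limits of $I[R;Y]$ and $I[R;Z]$ are at most their values for $M$. ∎

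The slack in Eq. (5) makes the inequality $q\le p$ verifiable. Appendix B derives this from Ref. [13].

**Lemma 5.** There is a procedure that takes finite automata with algebraic weights, computing $p$ and $q$, and halts only if $q\le p$. It halts whenever Eq. (5) holds for some $\theta<1$.

## V. OPTIMAL PRESENTATIONS

### A. Case: Finite Hidden Markov Models

**Theorem 2.** There is an algorithm whose input is an irreducible algebraic presentation of $\mathcal P$, a cost $\Phi$, and a rational $\eta>0$. It returns $\Phi^*$ to within $\eta$, together with a finite description of an exact presentation of cost at most $\Phi^*+\eta$. In particular, $C_g$ is computable.

*Proof.* Enumerate the finite automata with algebraic weights, and keep those computing a block law that generates $\mathcal P$. This condition is decidable. Total weight is found by linear algebra. Two finite presentations agree if they agree on all words shorter than their combined number of states [12]. For each retained $p$, the block length has a computable geometric tail bound.

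*Excess entropy.* The tail bound makes $I[Y;Z]$ computable for each retained $p$. By Lemmas 1 and 3(iii), the infimum of these numbers is $\mathbf E$. Also, $I[X_{-L:0};X_{0:L}]$ increases to $\mathbf E$. So $\mathbf E$ is computable, and hence so is $\Psi$.

*Lower bounds.* Tarski's decision procedure determines which boxes of a rational grid meet $\Lambda_K$. The objective is computable and continuous on a compact set, so each $\Phi_K$ is computable. By Theorem 1, these lower bounds converge to $\Phi^*$.

*Upper bounds.* Run the procedure of Lemma 5 in parallel on all pairs consisting of a retained $p$ and a finite rational automaton $q$. Whenever it halts, the completion is an exact presentation described by $(p,q)$.

The completion's state probabilities are computable. The tree has at most $|\mathcal B|^m$ states at depth $m$, of total probability at most $\Pr(|Y|=m)$. Hence $H[R]$ is computable. The sums $H[R|Y]$ and $H[R|Z]$ can be approximated from below. So the value of $\Psi$ on the block profile can be approximated from above.

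By Lemma 1, that value bounds the completion's cost and therefore bounds $\Phi^*$. By Lemmas 3, 4, and 5, applied to an optimal presentation, these upper bounds come arbitrarily close to $\Phi^*$.

Stop when a lower bound and an upper bound differ by less than $\eta$. ∎

### B. Case: Finite ε-Machines

The completions used above have infinitely many states. When the ε-machine is finite, their trees can be cut off.

**Theorem 3.** Suppose $\mathcal P$ has a finite ε-machine. For every presentation $R$ with $H[R]<\infty$ and every $\eta>0$, there is a finite presentation $R'$ of $\mathcal P$ with

$$H[R']\le H[R]+\eta,\qquad\chi(R')\le\chi(R)+\eta,\qquad\zeta(R')\le\zeta(R)+\eta .$$

Thus every $\Phi^*$ is an infimum over finite presentations.

*Proof.* Take $p$ from Lemma 3 and $q$ from Lemma 4, each with tolerance $\eta/3$. Write $q(w)=\theta^{|w|}\alpha V^w\beta$, where $\alpha V^w\beta\le p(w)$. Delete the states of this finite automaton that cannot reach a positive final weight.

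The deterministic automaton for $p$ has a start $s_0$, successors $sb$, and transition weights $t(s,b)$. Let $p_s$ be the function it computes from $s$. Define

$$\mathcal K_s=\{v\ge0:\ vV^z\beta\le p_s(z)\text{ for all words }z\}.$$

This set is compact, convex, and closed under decreasing coordinates, and $\alpha\in\mathcal K_{s_0}$. For $v\in\mathcal K_s$ we have $vV^b/t(s,b)\in\mathcal K_{sb}$ if $t(s,b)>0$, and $vV^b=0$ otherwise.

On the coordinates where $\mathcal K_s$ is not identically zero, it contains a cube $[0,c]^k$ with $c>0$. Let $\mathcal V_s$ be the finite set of points of $\mathcal K_s$ on the grid of mesh $(1-\theta)c$. If $v\in\theta\mathcal K_s$, convexity gives $v+(1-\theta)c\mathbf 1\in\mathcal K_s$. So all corners of the grid cell of $v$ lie in $\mathcal K_s$, and

$$\theta\mathcal K_s\subseteq\operatorname{conv}\mathcal V_s .$$

For $v\in\mathcal K_s$, put

$$g_{s,v}(z)=p_s(z)-\theta^{|z|}vV^z\beta\ \ge0 .$$

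This is affine in $v$. If $t(s,b)=0$, then $g_{s,v}(bz)=0$. Otherwise

$$g_{s,v}(bz)=t(s,b)\,g_{sb,v'}(z),\qquad v'=\theta vV^b/t(s,b)\in\theta\mathcal K_{sb}.$$

Expand $v'$ as a convex combination of points of $\mathcal V_{sb}$. This defines a finite automaton $F$, with states $(s,v)$ for $v\in\mathcal V_s$, that computes $g_{s,v}$ from state $(s,v)$.

We have $p-q=g_{s_0,\alpha}$. So for every nonempty $y$, the function $z\mapsto(p-q)(yz)$ is a nonnegative combination of those computed by the states of $F$. Delete the tree states of depth at least $m$, and redirect the transitions entering them into $F$. The result is a finite automaton that computes $p$ exactly.

The law (2) is unchanged on the surviving states. The automaton $F$ does not depend on $m$, and its total probability is at most $\Pr(|Y|\ge m)$. As $m\to\infty$, the state entropy therefore converges to that of the completion. The Fatou argument of Lemma 4 bounds the other two coordinates. Take $m$ large and apply Lemma 1. ∎

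### C. Case: Finite Versus Countable Presentations

Theorem 3 fails without its hypothesis. The obstruction is a constraint on the loops of any finite presentation.

**Lemma 6.** Let $u,v$ be words. Suppose that, for all large $j$ and $l$,

$$\Pr(u^jv^l)=\sum_i\gamma_i\,a_i^{\,j}\,b_i^{\,l},$$

a finite sum with $a_i,b_i>0$. Let $s$ be a state of a finite presentation with $\rho_s>0$, $U^u_{ss}>0$, and $U^v_{ss}>0$. Then some $i$ satisfies both $a_i\ge U^u_{ss}$ and $b_i\ge U^v_{ss}$.

*Proof.* Write $\Pr(u^jv^l)=\sum_rf_r(j)g_r(l)$, where

$$f_r(j)=(\rho(U^u)^j)_r,\qquad g_r(l)=((U^v)^l\mathbf 1)_r .$$

Ignore the states for which either sequence is eventually zero. For large $j$, each $f_r(j)$ is a unique linear combination of functions $j^ex^j$ with $x\in\mathbb C\setminus\{0\}$.

Let $x_r$ be the largest modulus that occurs. Since $f_r\ge0$, Pringsheim's theorem shows that $x_r$ itself occurs. Let $e_r$ be its highest accompanying exponent. The coefficient of $j^{e_r}x_r^j$ is positive, because the generating function of $f_r$ is positive just below its pole $1/x_r$. Define $y_r$ and $e'_r$ in the same way for $g_r$. Repeating the loops at $s$ shows $x_s\ge U^u_{ss}$ and $y_s\ge U^v_{ss}$.

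Among the states with $x_r\ge x_s$ and $y_r\ge y_s$, choose $r$ with $(x_r,y_r,e_r,e'_r)$ lexicographically largest. Consider the coefficient of $j^{e_r}x_r^j\,l^{e'_r}y_r^l$ in the sum. A state that contributes to it has growth rates at least $x_r$ and $y_r$, hence equal to them by maximality. Its exponents are then at least $e_r$ and $e'_r$, hence also equal.

All contributions are therefore positive. By uniqueness of the expansion, $(x_r,y_r)=(a_i,b_i)$ for some $i$. ∎

A countable presentation escapes this constraint. It can loop at the geometric mean of several components' rates, even when no single component supports those rates.

**Theorem 4.** For every $K>0$ and $\eta>0$ there is a process, with an irreducible finite presentation with rational entries, such that:

(a) some countable presentation has $H[R]<\eta$;

(b) every finite presentation has $H[R]>K$.

*Proof.* Put $a=2^{-K}$, and fix integers

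$$N\ge2/a,\qquad M\ge16N/a^2,\qquad d>4N^2/a^2,\qquad\lambda>8/a^2 .$$

Let $\theta=1-1/M$. The alphabet has a separator # and $k$ letters, divided equally among $d$ colors. Take $k$ large enough that $\xi=MN\lambda^{d-1}/k\le1/2$. For each color $i$, define

$$g_i(x)=\begin{cases}\lambda^{d-1}&\text{if the letter }x\text{ has color }i,\\ \lambda^{-1}&\text{otherwise.}\end{cases}$$

Thus $\prod_ig_i(x)=1$ for every letter $x$.

After each #, draw a hidden color $i$ uniformly. The state records $i$ and the most recent letters since the last #, up to $N$ of them. A letter $x$ is emitted with probability $(\theta/k)g_i(x)$ if it is among the recorded letters, and with probability $\theta/k$ otherwise. The remaining probability goes to #, and it lies in $[(1-\xi)/M,(1+\xi)/M]$. This presentation is finite, irreducible, and rational.

*(a)* The blocks ending in # are independent. Let $p$ be their law, with marks ignored. Averaging over $i$ and using the arithmetic–geometric mean inequality gives

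$$p(w\#)\ \ge\ q(w\#):=\frac{1-\xi}{M}\Big(\frac\theta k\Big)^{|w|}.$$

The function $q$ has total mass $1-\xi$. It is computed by one looping state and one terminal state. Consider its completion.

At depth $m$, the tree has at most $k^m$ states of positive probability. Their total probability satisfies

$$\tau_m\le\min\Big\{\xi,\ \big(1-\tfrac1{2M}\big)^m\Big\}\le\sqrt\xi\,\big(1-\tfrac1{2M}\big)^{m/2}.$$

So the tree contributes at most $\sum_m\tau_m\big(m\log k+\log(1/\tau_m)\big)$ to the state entropy. This tends to zero as $k\to\infty$ with the other parameters fixed, since $\xi=O(1/k)$. The looping state has probability tending to one. Hence $H[R]<\eta$ for large $k$.

*(b)* We show that every state of a finite presentation has probability less than $a$. This implies $H[R]>K$. Suppose instead that $\rho_s\ge a$.

Apply the Cauchy–Schwarz inequality to the number of visits to $s$ at times $0,\dots,N$. It gives some $L\in\{1,\dots,N\}$ with

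$$\sum_{|w|=L}\rho_sU^w_{ss}=\Pr(R_0=R_L=s)\ge\rho_s^2-\rho_s/N\ge a^2/2 .$$

Each term on the left is at most $\Pr(w)$. Let $\mathcal W$ be the set of #-free words of length $L$ with $U^w_{ss}\ge(a^2/8)k^{-L}$. Words containing # contribute at most $2N/M\le a^2/8$. The other words outside $\mathcal W$ contribute at most $a^2/8$. Therefore $\Pr(X_{0:L}\in\mathcal W)\ge a^2/4$.

Fix $u\in\mathcal W$. By symmetry, each color has probability at most $1/d$ at each time. So $X_{0:L}$ shares a color with $u$ with probability at most $N^2/d<a^2/4$. Hence some $v\in\mathcal W$ shares no color with $u$.

While the original machine emits $u^jv^l$, its hidden color stays fixed. After the first copy of $u$, every letter of $u^j$ is among the recorded letters when it is emitted. The same holds for $v^l$ after the first copy of $v$. For $j\ge N$ and $l\ge1$ we thus have $\Pr(u^jv^l)=\sum_{i=1}^d\gamma_ia_i^jb_i^l$, where

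$$a_i=\Big(\frac\theta k\Big)^L\prod_{t=1}^Lg_i(u_t),\qquad b_i=\Big(\frac\theta k\Big)^L\prod_{t=1}^Lg_i(v_t).$$

Every color $i$ is absent from $u$ or from $v$. So for every $i$,

$$\min\{a_i,b_i\}\le k^{-L}/\lambda<(a^2/8)k^{-L}\le\min\{U^u_{ss},U^v_{ss}\}.$$

This contradicts Lemma 6. ∎

## VI. CONCLUSIONS

Equation (1) describes how a given presentation spends its memory. We have shown that the best possible spending can be computed for every irreducible algebraic hidden Markov model, with no bound assumed on the size of competing presentations. The table summarizes the situation for $C_g$.

| Process | Computing $C_g$ | Finite presentations |
|---|---|---|
| First-order Markov chain | Finite-dimensional problem [5, 6] | Attain it |
| Finite ε-machine | Theorem 2 | Approach it (Theorem 3) |
| Finite hidden Markov model | Theorem 2 | Can miss it by any amount (Theorem 4) |

The last row adds a distinction to the classification of Ref. [1]. For the processes of Theorem 4, $\mathbf E<\eta$. Every finite presentation therefore carries more than $K-\eta$ bits of crypticity, oracular information, and gauge information combined, while a countable presentation removes almost all of it.

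We have given no bound on the algorithm's running time. We also leave open whether a process with a finite ε-machine always has a finite optimal presentation, and whether the infimum over finite presentations alone is computable in general.

## APPENDIX A: EXISTENCE OF CUTS

We prove Lemma 2 in four steps.

**1. Block structure.** The *Boolean rank* of a nonnegative matrix is the least number of rectangles whose union is its support. Choose a nonempty word $\omega$ with $T^\omega\ne0$ of least Boolean rank $d$, and write its support as $\bigcup_{c=1}^dI_c\times J_c$. For a word $y$, define the relation

$$B_y=\{(c,c'):\ T^y_{ji}>0\text{ for some }j\in J_c,\ i\in I_{c'}\}.$$

The support of $T^{\omega y\omega}$ is $\bigcup_{(c,c')\in B_y}I_c\times J_{c'}$. By minimality, a nonempty $B_y$ has Boolean rank $d$, and so has no zero row. Since $B_yB_{y'}=B_{y\omega y'}$, the nonempty $B_y$ form a finite semigroup $\mathfrak S$. By irreducibility, every pair $(c,c')$ lies in some member.

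Let $E\in\mathfrak S$ be idempotent. A path of length $d$ in $E$ repeats a vertex. So $E$ is the union of the rectangles (column $c$) × (row $c$) over those $c$ with $(c,c)\in E$. Mutually related vertices give the same rectangle. Rank $d$ therefore forces $E$ to be reflexive and antisymmetric.

Suppose $(c,c')\in E$ with $c\ne c'$, and choose $B\in\mathfrak S$ containing $(c',c)$. Then $EBE$ and all its powers contain $\{c,c'\}^2$. This contradicts the antisymmetry of its idempotent power. So the identity is the only idempotent, and each nonempty $B_y$ is a permutation $\sigma_y$.

The sets $I_c$ are disjoint. Indeed, if $i\in I_c\cap I_{c'}$, a word $y$ leading from $J_1$ to $i$ puts both $(1,c)$ and $(1,c')$ in $B_y$. Symmetrically, the $J_c$ are disjoint.

Replace $\omega$ by $\omega y$, where $B_y$ is the identity, and replace each $J_c$ by the set it reaches under $y$. All the above still applies, and now $J_c$ meets $I_{c'}$ exactly when $c=c'$. Perron's theorem, applied to the positive block on $I_c\cap J_c$, gives

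$$\lambda_c^{-k}\,(T^{\omega^k})_{ij}\to h_i\,\nu_c(j)\qquad(i\in I_c,\ j\in J_c). \tag{A1}$$

Here $\lambda_c>0$, $h_i>0$, and $\nu_c$ is a probability vector with support $J_c$.

**2. Blocks have equal or singular futures.** Let $\Delta_c$ be the convex hull of the normalized rows of $T^\omega$ indexed by $I_c$. It is compact and contains $\nu_c$, and its members have support $J_c$. A word $y\omega$ has positive probability from $\nu\in\Delta_c$ exactly when $B_y\neq\emptyset$. Conditioning on it gives a vector $\nu^{y\omega}\in\Delta_{\sigma_y(c)}$.

The Hellinger affinity

$$A(\nu,\nu')=\inf_L\sum_{|w|=L}\sqrt{P_\nu(w)P_{\nu'}(w)}$$

is upper semicontinuous, and it vanishes exactly when the two laws are singular. Fix an orbit of ordered pairs $(c,c')$ under $\mathfrak S$. Let $(\nu,\nu')$ maximize $A$ over the union of the sets $\Delta_c\times\Delta_{c'}$ in that orbit.

The word $\omega$ occurs almost surely. Summing over the words $w$ that end at its first occurrence,

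$$A(\nu,\nu')=\sum_w\sqrt{P_\nu(w)P_{\nu'}(w)}\;A(\nu^w,\nu'^w).$$

Suppose the maximum is positive. Equality in the Cauchy–Schwarz inequality then forces $P_\nu(w)=P_{\nu'}(w)$ for all these $w$, and each successor pair is again a maximizer. Iterating gives $\nu\equiv\nu'$.

Conditioning on words $y\omega$ carries this equivalence to every pair $(c,c')$ in the orbit. Conditioning further on $\omega^k$ and using Eq. (A1) gives $\lambda_c=\lambda_{c'}$ and $\nu_c\equiv\nu_{c'}$.

Group the blocks into *classes* according to $P_{\nu_c}$. We have shown that $\mathfrak S$ permutes the classes, that $\lambda_c$ is constant on each class, and that different classes have singular future laws.

**3. The class is determined from either side.** Let $O_t$ be the event that $\omega$ ends at time $t$. On $O_t$, let $\Gamma_t$ be the class of the block $c$ with $Q_t\in J_c$. The future law from any $j\in J_c$ is absolutely continuous with respect to $P_{\nu_c}$. By singularity, $\Gamma_0$ is a function of the future on $O_0$.

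Consequently, on $O_0$ one can estimate $\Gamma_0$ from $X_{0:t}$ with error probability $e_t\to0$. On $O_0\cap O_t$ with $t\ge|\omega|$, we have $X_{0:t}=y\omega$ and $\Gamma_t=\sigma_y(\Gamma_0)$. So on that event $\Gamma_t$ can be estimated from the symbols before time $t$, with error probability at most $e_t$.

Fix $\eta>0$. Let $F_t\subseteq O_t$ be the event that no value of $\Gamma_t$ has conditional probability above $1-\eta$, given the symbols before $t$. Then $\eta\Pr(F_0\cap F_t)\le e_t\to0$. By ergodicity, the Cesàro means of $\Pr(F_0\cap F_t)$ tend to $\Pr(F_0)^2$. Hence $\Pr(F_0)=0$ for every $\eta$, and $\Gamma_0$ is a function of the past on $O_0$.

**4. The cut.** Fix a class $\gamma$. Put $u=\omega^k$ and $\mathcal I=\bigcup_{c\in\gamma}I_c$. Then $C=D\cap\{\Gamma_0=\gamma\}$, so (a) follows from Step 3.

Let $k\to\infty$. By Eq. (A1), $m_i\to\nu_c$ for $i\in I_c$. Since $\lambda_c$ is constant on $\gamma$, the vector $\mu$ tends to a mixture $\nu$ of the $\nu_c$, $c\in\gamma$, with positive weights. In particular $\nu\equiv\nu_c$ for each $c\in\gamma$.

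By linearity, $\tilde m_i=m_i-\nu_c+\nu$ assigns the same word probabilities as $m_i$. Both $\tilde m_i$ and $\mu$ are supported on $\bigcup_{c\in\gamma}J_c$ and converge to $\nu$, which is positive there. For large $k$, therefore, $|\tilde m_i-\mu|\le\epsilon\mu$ entrywise. Then

$$\kappa_i=\mu+(\tilde m_i-\mu)/\epsilon$$

satisfies (b). The Perron data of an algebraic matrix are algebraic, so these vectors are algebraic when $T$ is algebraic and $\epsilon$ is rational.

For an ε-machine, unifilarity makes each $J_c$ a single state. Distinct states have distinct futures, so $\gamma$ contains one block and $\mu$ is a point mass. ∎

## APPENDIX B: CERTIFYING DOMINATION

A *distance automaton* is a finite automaton with nonnegative integer weights. It assigns to each word the least total weight of an accepting path, or $\infty$ if there is none. We use the following result.

**Theorem (Colcombet and Daviaud [13]).** There is an algorithm that takes distance automata computing $f$ and $g$, and a rational $\epsilon>0$. It answers "yes" if $f\le(1-\epsilon)g$ on all words, and "no" if $f(w)>g(w)$ for some word. Otherwise it may give either answer.

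*Proof of Lemma 5.* Let both automata have at most $n$ states. Multiply all weights of both by one rational constant, so that each weight is at most $1/n$. This leaves $q/p$ unchanged.

For $m\ge2$, factor a word as $w=w_1\cdots w_jw'$ with $|w_i|=m$ and $|w'|<m$. Then $p(w)$ is a sum of at most $n^{j+1}$ products of $j+2$ factors: an entry of $\alpha$, an entry of each $V^{w_i}$, and an entry of $V^{w'}\beta$. Every factor $x$ is at most $1/n$. The same holds for $q$.

Let $f(w)$ be the minimum of $\sum\lceil-\log x\rceil$ over the nonzero products for $p$. Let $g(w)$ be the minimum of $\sum\lfloor-\log(nx)\rfloor$ over those for $q$. Both are computed by distance automata that store the unfinished piece of $w$. Reset both to zero on the regular set where $|w|<m$ or $q(w)=0$.

On the remaining words $j+2\le3|w|/m$. With $c_m=3(1+\log n)/m$, we get

$$\begin{aligned}
-\log p(w)&\le f(w)\le-\log p(w)+c_m|w|,\\
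-\log q(w)-c_m|w|&\le g(w)\le-\log q(w).
\end{aligned}$$

For $m=2,3,\dots$, check $q\le p$ directly on words shorter than $m$, and run the algorithm above with $\epsilon=1/m$. Halt when the check succeeds and the answer is "yes". In that case $f\le g$, so $q\le2^{-g}\le2^{-f}\le p$ on the remaining words.

Now suppose Eq. (5) holds. On the remaining words,

$$g(w)-f(w)\ge\big(\log(1/\theta)-2c_m\big)|w|.$$

Also $g(w)\le-\log q(w)\le c|w|$, where $c$ depends only on the least positive weight of $q$'s automaton. So $f\le(1-1/m)g$ for large $m$, and the procedure halts. ∎
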